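\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{lmodern,microtype}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\TM}{\mathcal T}

\title{A cubic algebra for the supersymmetric eight-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the $\mathcal N=(2,2)$ lattice supersymmetry of the
XYZ chain with $J_xJ_y+J_xJ_z+J_yJ_z=0$, and of its extension to the transfer
matrix of the eight-vertex model. We regard a spin as an element of a
three-dimensional commutative algebra, taken modulo constants. The adjoint
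supercharges then multiply neighbouring spins, and their nilpotency is the
associative law. The constraints on the vertex weights fix the determinant of a
$2\times2$ matrix over this algebra, and the supersymmetry of the transfer
matrix follows from the Cayley--Hamilton theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Among the eight-vertex models solved by Baxter \cite{baxter}, the one with
crossing parameter $\eta=\pi/3$ is distinguished by a symmetry which relates
lattices of different widths. The associated spin chain is the periodic XYZ chain
\begin{equation}
  H_N=\frac12\sum_{j=1}^N\ \sum_{\nu=x,y,z}J_\nu\left(1-\sigma^\nu_j\sigma^\nu_{j+1}\right),
  \qquad J_x=1+\zeta,\quad J_y=1-\zeta,\quad J_z=\frac{\zeta^2-1}{2}.
  \label{eqn:ham}
\end{equation}
The real number $\zeta$ parametrises the line $J_xJ_y+J_xJ_z+J_yJ_z=0$, up to
the overall scale of the couplings.

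At the XXZ point $\zeta=0$, a supersymmetry of the chain was found by Fendley,
Nienhuis and Schoutens \cite{fns} and by Yang and Fendley \cite{yf}. Hagendorf
and Fendley \cite{hf} extended it to all $\zeta$. They constructed two
supercharges, each of which adds a site, and obtained from them a lattice
$\mathcal N=(2,2)$ algebra with Hamiltonian \eqref{eqn:ham}. They proved
nilpotency by following the cancellations between spin configurations, and
omitted the similar proofs of the relations which mix the two supercharges. They
also derived a supersymmetry of the transfer matrix from the Bethe ansatz, and
conjectured its general form in the spin basis.

The shortest proofs that we know of came later. Hagendorf \cite{h} reduced
nilpotency to a local criterion, through a telescoping sum with separate terms
for the bond which closes the chain. Hagendorf and Li\'enardy \cite{hl} proved
the relation for the transfer matrix. Their argument rests on an identity between
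maps $(\mathbb C^2)^{\otimes2}\to(\mathbb C^2)^{\otimes3}$, which involves the
$R$-matrix, the local supercharge and an auxiliary operator. This operator has to
be supplied, and the identity verified and then summed around the chain.

The purpose of this article is to replace these arguments by a single
observation: the adjoint supercharge is multiplication in the algebra
$\mathbb C[x]/(x^3-\zeta x)$. Including the second supercharge merely deforms the
cubic polynomial, so that the three relations quadratic in the supercharges follow
at once from associativity. The transfer matrix is induced by a homomorphism from
the algebra to its $2\times2$ matrices, and therefore commutes with
multiplication. To establish this we need only one determinant and the
Cayley--Hamilton theorem. No local criterion, auxiliary operator or Bethe ansatz
is required.

Several ingredients are borrowed. The Hochschild boundary, its reduced cyclic
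version and the trace map for matrices are standard in cyclic homology
\cite{loday}. A resemblance between this theory and lattice supersymmetry was
pointed out in the conclusion of \cite{h}, and the nilpotency criterion given there
is a dual form of associativity. For $\zeta=0$ the local supercharge itself is
coassociative, as noted for instance in \cite{wy}. Our multiplication table is
an instance of the Delone--Faddeev normal form for cubic rings \cite{ggs}.
Finally, the reduction of the Hamiltonian to two sites follows \cite{hf,h}. What
appears to be new is the identification of the algebra, and of the vertex weights
with a homomorphism. All the properties that we use are proved below, except for
a classical fact on the elliptic parametrisation of the weights.

The paper is organised as follows. In section \ref{sec:susy} we define the
supercharges, state their relations and introduce the cubic algebra. Section
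\ref{sec:tm} treats the transfer matrix, and we conclude in section
\ref{sec:concl}. The two-site calculation which produces the Hamiltonian is given
in appendix \ref{app:ham}.

\section{Supercharges and a cubic algebra}
\label{sec:susy}

This section is concerned with the spin chain. After recalling the supercharges
of \cite{hf} and stating the supersymmetry algebra, we show that their adjoints
act by multiplication.

\subsection{Definitions}

Let $V=\mathbb C^2$, with orthonormal basis $\ket+,\ket-$. On $V^{\otimes N}$ we
use the signed translation $\lambda$ and the orthogonal projector onto its fixed
space $W_N$:
\begin{equation*}
  \lambda(v_1\otimes\cdots\otimes v_N)=(-1)^{N-1}v_N\otimes v_1\otimes\cdots\otimes v_{N-1},
  \qquad \Pi_N=\frac1N\sum_{k=0}^{N-1}\lambda^k .
\end{equation*}
Thus $W_N$ is the sector of momentum $0$ for odd $N$, and of momentum $\pi$ for
even $N$. The local supercharges $q,\tilde q:V\to V\otimes V$ are
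\begin{equation}
  q=\bigl(\ket{++}-\zeta\ket{--}\bigr)\bra-,\qquad
  \tilde q=\bigl(\ket{--}-\zeta\ket{++}\bigr)\bra+ .
  \label{eqn:local}
\end{equation}
For $1\le j\le N$, let $q_j:V^{\otimes N}\to V^{\otimes(N+1)}$ be $(-1)^{j-1}$
times the action of $q$ on site $j$, and set $q_0=\lambda^{-1}q_1\lambda$. Then
$q_j=\lambda^{j-1}q_1\lambda^{1-j}$ for $0\le j\le N$. The supercharge is
\begin{equation}
  Q_N=\sqrt{\tfrac{N}{N+1}}\ \sum_{j=0}^Nq_j\,\Pi_N
     =\sqrt{N(N+1)}\ \Pi_{N+1}\,q_1\,\Pi_N
     =\sqrt{\tfrac{N+1}{N}}\ \Pi_{N+1}\sum_{j=1}^Nq_j .
  \label{eqn:Q}
\end{equation}
The first expression is the definition of \cite{hf}. The other two follow by
summing $q_j\Pi_N=\lambda^{j-1}q_1\Pi_N$ and
$\Pi_{N+1}q_j=\Pi_{N+1}q_1\lambda^{1-j}$ over $j$. In particular, $Q_N$ maps $W_N$
to $W_{N+1}$ and vanishes on $W_N^\perp$. We define $\widetilde Q_N$ in the same
way from $\tilde q$. Reversing all spins exchanges $Q_N$ and $\widetilde Q_N$, and
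preserves $H_N$.

\subsection{The supersymmetry algebra}

\begin{theorem}[\cite{hf}]
\label{thm:susy}
For all real $\zeta$ and all $N\ge2$ we have
\begin{subequations}
\begin{align}
  &Q_NQ_{N-1}=\widetilde Q_N\widetilde Q_{N-1}
    =Q_N\widetilde Q_{N-1}+\widetilde Q_NQ_{N-1}=0,\label{eqn:nil}\\
  &\widetilde Q_N^\dagger Q_N+Q_{N-1}\widetilde Q_{N-1}^\dagger=0,\label{eqn:mixed}\\
  &Q_N^\dagger Q_N+Q_{N-1}Q_{N-1}^\dagger
    =\widetilde Q_N^\dagger\widetilde Q_N+\widetilde Q_{N-1}\widetilde Q_{N-1}^\dagger
    =H_N\Pi_N.\label{eqn:anti}
\end{align}
\end{subequations}
\end{theorem}

These relations and their adjoints make up the lattice $\mathcal N=(2,2)$ algebra.
(A single site is trivial: $Q_1$, $\widetilde Q_1$ and $H_1$ vanish.) They imply
that $H$ is non-negative on $\bigoplus_NW_N$ and commutes with the supercharges.
On an eigenspace of energy $E>0$, the operators $Q/\sqrt E$ and
$\widetilde Q/\sqrt E$ are the creation operators of two fermion modes. Hence this
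eigenspace splits into quadruplets
$(\psi;\,Q\psi,\,\widetilde Q\psi;\,Q\widetilde Q\psi)$, spread over three
consecutive lengths.

We prove \eqref{eqn:nil} in the next subsection, and \eqref{eqn:mixed} and
\eqref{eqn:anti} in appendix \ref{app:ham}.

\subsection{Nilpotency}

We treat the two supercharges together. For $\beta\in\mathbb C$, consider the
commutative algebra
\begin{equation*}
  A_\beta=\mathbb C[x]/(x^3+\zeta\beta x^2-\zeta x-\beta),
  \qquad y=x^2+\zeta\beta x-\zeta .
\end{equation*}
It has the basis $1,x,y$. The defining relation reads $xy=\beta$, and multiplying
the definition of $y$ by $y$ completes the table
\begin{equation}
  x^2=y-\zeta\beta x+\zeta,\qquad xy=\beta,\qquad y^2=\beta x-\zeta y+\zeta\beta^2 .
  \label{eqn:table}
\end{equation}
Let $\pi:A_\beta\to V$ be the linear map which discards constants:
$\pi(1)=0$, $\pi(x)=\ket+$, $\pi(y)=\ket-$. Comparing \eqref{eqn:table} with
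\eqref{eqn:local}, we find
\begin{equation}
  (q^\dagger+\beta\tilde q^\dagger)\bigl(\pi(f)\otimes\pi(g)\bigr)=\pi(fg)
  \qquad\text{for } f,g\in\{x,y\}.
  \label{eqn:product}
\end{equation}
To elements $f_1,\dots,f_N\in A_\beta$ we associate the state
\begin{equation*}
  [f_1,\dots,f_N]=\Pi_N\bigl(\pi(f_1)\otimes\cdots\otimes\pi(f_N)\bigr).
\end{equation*}
These brackets span $W_N$. A bracket is multilinear, vanishes if one of its entries
is $1$, and changes by the sign $(-1)^{N-1}$ when its entries are rotated by one step.

\begin{lemma}
\label{lem:boundary}
For $N\ge2$, let
$\partial=\sqrt{N/(N-1)}\,(Q_{N-1}^\dagger+\beta\widetilde Q_{N-1}^\dagger)$ on
$W_N$. Then for all $f_1,\dots,f_N\in A_\beta$,
\begin{equation}
\begin{split}
  \partial[f_1,\dots,f_N]={}&\sum_{j=1}^{N-1}(-1)^{j-1}[f_1,\dots,f_jf_{j+1},\dots,f_N]\\
  &+(-1)^{N-1}[f_Nf_1,f_2,\dots,f_{N-1}].
\end{split}
\label{eqn:boundary}
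\end{equation}
\end{lemma}

\begin{proof}
It suffices to take each $f_i$ in $\{1,x,y\}$. The adjoint of \eqref{eqn:Q} gives
$\partial\,\Pi_N=\Pi_{N-1}\sum_{j=0}^{N-1}(q_j^\dagger+\beta\tilde q_j^\dagger)$.
If no entry is $1$, then \eqref{eqn:product} turns this into
\eqref{eqn:boundary}, with $j=0$ giving the last term.

If $f_i=1$, the left-hand side vanishes. So does every term on the right, except
for the two in which $f_i$ is multiplied by a neighbour. These two cancel, directly
if $i>1$, and after one rotation of the last bracket if $i=1$.
\end{proof}

Formula \eqref{eqn:boundary} is the Hochschild boundary, and $\partial^2=0$ for the
usual reason. Namely, let $d_j$, $1\le j\le N$, be the map on
$A_\beta^{\otimes N}$ which performs the $j$-th multiplication in
\eqref{eqn:boundary}. Associativity gives $d_id_j=d_{j-1}d_i$ for $i<j$, and these
two terms occur in $\partial^2$ with opposite signs. Therefore
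\begin{equation*}
  (Q_{N-1}^\dagger+\beta\widetilde Q_{N-1}^\dagger)
  (Q_N^\dagger+\beta\widetilde Q_N^\dagger)=0\qquad\text{for all }\beta .
\end{equation*}
The coefficients of $1$, $\beta^2$ and $\beta$ are the adjoints of the three
relations \eqref{eqn:nil}.

\section{The transfer matrix as a trace map}
\label{sec:tm}

We now turn to the eight-vertex model. We first state the supersymmetry of its
transfer matrix. We then build a homomorphism of the cubic algebra from the vertex
weights, and deduce the result from lemma \ref{lem:boundary}.

\subsection{Vertex weights}

Let $w(\mu,\alpha;\mu',\alpha')$ be the weight of a vertex with the spins
$\mu,\alpha,\mu',\alpha'$ on its left, lower, right and upper edges. The non-zero
weights are
\begin{equation*}
  w(\pm,\pm;\pm,\pm)=a,\quad w(\pm,\mp;\pm,\mp)=b,\quad
  w(\pm,\mp;\mp,\pm)=c,\quad w(\pm,\pm;\mp,\mp)=d .
\end{equation*}
The transfer matrix is given by
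$\bra{\alpha'}\TM_N\ket{\alpha}=\sum_\mu\prod_{j=1}^Nw(\mu_j,\alpha_j;\mu_{j+1},\alpha_j')$,
where $\mu_{N+1}=\mu_1$. It commutes with $\lambda$ and with spin reversal. We put
$h=a+b$ and consider complex weights such that
\begin{equation}
  cd=\zeta ab,\qquad h^2=c^2+d^2+(1+\zeta^2)ab .
  \label{eqn:weights}
\end{equation}

This covers the elliptic weights used in \cite{hf}. Up to a common factor, they are
\begin{align*}
  a&=\vartheta_4(2\eta)\vartheta_4(u-\eta)\vartheta_1(u+\eta),&
  b&=\vartheta_4(2\eta)\vartheta_1(u-\eta)\vartheta_4(u+\eta),\\
  c&=\vartheta_1(2\eta)\vartheta_4(u-\eta)\vartheta_4(u+\eta),&
  d&=\vartheta_1(2\eta)\vartheta_1(u-\eta)\vartheta_1(u+\eta),
\end{align*}
with $\eta=\pi/3$ and $\zeta=\vartheta_1(2\eta)^2/\vartheta_4(2\eta)^2$. Indeed,
the ratios $cd/ab$ and $(a^2+b^2-c^2-d^2)/ab$ do not depend on $u$
\cite[chapter 10]{baxter}. At $u=0$ the weights are proportional to
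$(1,-1,1,-\zeta)$, which satisfies \eqref{eqn:weights}.

\begin{theorem}[conjectured in \cite{hf}, first proved in \cite{hl}]
\label{thm:tm}
If \eqref{eqn:weights} holds, then for all $N\ge2$
\begin{equation}
  \TM_NQ_{N-1}+h\,Q_{N-1}\TM_{N-1}=0,\qquad
  \TM_N\widetilde Q_{N-1}+h\,\widetilde Q_{N-1}\TM_{N-1}=0 .
  \label{eqn:intertwine}
\end{equation}
\end{theorem}

In \cite{hf}, this relation is derived for an operator defined on Baxter's path
basis, and \eqref{eqn:intertwine} is proposed as its generalisation. We prove
\eqref{eqn:intertwine} directly and do not discuss the path basis.

By spin reversal, it is enough to treat $Q$. We may also assume $h\ne0$. Indeed,
the solutions of \eqref{eqn:weights} with $h=0$ obey $(c\pm d)^2=(1\mp\zeta)^2a^2$,
and so are finitely many points of $\mathbb P^3$. An intersection of two quadrics
in $\mathbb P^3$ has no isolated points, so this case follows by continuity.

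\subsection{A homomorphism}

We set $\beta=0$ and write $A=A_0=\mathbb C[x]/(x^3-\zeta x)$, so that
\begin{equation*}
  x^2=y+\zeta,\qquad xy=0,\qquad y^2=-\zeta y .
\end{equation*}
We collect the weights in a linear map $L$ from $V$ to the $2\times2$ matrices with
entries in $V$, defined by
$L(\ket{\alpha'})_{\mu\mu'}=\sum_\alpha w(\mu,\alpha;\mu',\alpha')\ket\alpha$.
Explicitly,
\begin{equation*}
  L(\ket+)=\begin{pmatrix}a\ket+&c\ket-\\ d\ket-&b\ket+\end{pmatrix},\qquad
  L(\ket-)=\begin{pmatrix}b\ket-&d\ket+\\ c\ket+&a\ket-\end{pmatrix}.
\end{equation*}
The transpose of the transfer matrix then acts by
\begin{equation}
  \TM_N^{\,t}(v_1\otimes\cdots\otimes v_N)
  =\sum_\mu L(v_1)_{\mu_1\mu_2}\otimes\cdots\otimes L(v_N)_{\mu_N\mu_1}.
  \label{eqn:trace}
\end{equation}

\begin{lemma}
\label{lem:hom}
There is a homomorphism of unital $\mathbb C$-algebras $\rho:A\to\Mat_2(A)$ such
that $\pi(\rho(f))=-h^{-1}L(\pi(f))$ for all $f\in A$, where $\pi$ is applied to
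each matrix entry.
\end{lemma}

\begin{proof}
Consider the matrix
\begin{equation*}
  Z=-\frac1h\begin{pmatrix}ax&cy-d\\ dy-c&bx\end{pmatrix}.
\end{equation*}
Its trace is $-x$, and
\begin{equation*}
  h^2\det Z=(c^2+d^2+ab+\zeta cd)\,y+(\zeta ab-cd).
\end{equation*}
Thus the conditions \eqref{eqn:weights} say precisely that $\det Z=y=x^2-\zeta$.
The Cayley--Hamilton theorem gives
\begin{equation*}
  Z^2+xZ+x^2-\zeta=0 .
\end{equation*}
Multiplying by $Z-x$, we obtain $Z^3-\zeta Z=x^3-\zeta x=0$. Hence $\rho(x)=Z$
defines a homomorphism. The required property is evident for $f=1$ and $f=x$. It
holds for $f=y$ because $\rho(y)=Z^2-\zeta$ and
\begin{equation*}
  Z^2=-xZ-y=-\frac1h\begin{pmatrix}by-\zeta a&dx\\ cx&ay-\zeta b\end{pmatrix}.\qedhere
\end{equation*}
\end{proof}

\subsection{Derivation of the supersymmetry}

Let $\tau_N=(-h)^{-N}\TM_N^{\,t}$. It commutes with $\Pi_N$, so
\eqref{eqn:trace} and lemma \ref{lem:hom} yield
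\begin{equation*}
  \tau_N[f_1,\dots,f_N]=\sum_\mu\bigl[\rho(f_1)_{\mu_1\mu_2},\dots,\rho(f_N)_{\mu_N\mu_1}\bigr].
\end{equation*}
We apply $\partial$ to this equation. Each term of \eqref{eqn:boundary} multiplies
two neighbouring entries, and the sum over their common index is a matrix product:
\begin{equation*}
  \sum_{\mu_{j+1}}\rho(f_j)_{\mu_j\mu_{j+1}}\,\rho(f_{j+1})_{\mu_{j+1}\mu_{j+2}}
  =\rho(f_jf_{j+1})_{\mu_j\mu_{j+2}},
\end{equation*}
with indices taken modulo $N$. Therefore $\partial\tau_N=\tau_{N-1}\partial$, that is
\begin{equation*}
  Q_{N-1}^\dagger\TM_N^{\,t}=-h\,\TM_{N-1}^{\,t}Q_{N-1}^\dagger
\end{equation*}
on $W_N$. On $W_N^\perp$ both sides vanish. Since $Q_{N-1}$ is a real matrix,
transposition gives \eqref{eqn:intertwine}. This proves theorem \ref{thm:tm}.

\section{Conclusion}
\label{sec:concl}

We have identified the adjoint supercharges of the XYZ chain with the boundary
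operators of a family of cubic algebras. The momentum sectors $W_N$ are the
reduced cyclic chains of these algebras, the Hamiltonian is the Laplacian of the
boundary operator, and the transposed transfer matrix is, up to normalisation, the
trace map of a homomorphism.

Two questions remain. The first concerns the scalar product, which the algebra does
not supply: it would be interesting to know which choices lead to an integrable
Laplacian. The second concerns higher spin. Lemma \ref{lem:boundary} applies to
any unital associative algebra, and for a polynomial $F$ of any degree, a matrix over
$\mathbb C[x]/(F)$ with characteristic polynomial $(F(z)-F(x))/(z-x)$ defines a
homomorphism. One may ask whether the fused vertex models related to the chains of
\cite{h} arise in this way.

\appendix

\section{The Hamiltonian}
\label{app:ham}

In this appendix we prove \eqref{eqn:mixed} and \eqref{eqn:anti}. Let $q'$ be
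either $q$ or $\tilde q$, and let $Q'_N$ be the corresponding supercharge.

\paragraph{Reduction to two sites.}
We use the middle expression in \eqref{eqn:Q} for $Q'$, and the two outer ones for
$Q$. This gives
\begin{equation*}
  Q_N'^\dagger Q_N+Q_{N-1}Q_{N-1}'^\dagger
  =N\,\Pi_N\Biggl(\sum_{j=0}^Nq_1'^\dagger q_j+\sum_{j=1}^{N-1}q_jq_1'^\dagger\Biggr)\Pi_N .
\end{equation*}
For $j\ge3$ the operators act on disjoint sites, and
$q_1'^\dagger q_j=-q_{j-1}q_1'^\dagger$. Only four terms survive:
\begin{equation*}
  q_1q_1'^\dagger+q_1'^\dagger q_1+q_1'^\dagger q_2+q_1'^\dagger q_0,
  \qquad\text{where}\quad q_1'^\dagger q_0=\lambda^{-1}q_2'^\dagger q_1\lambda .
\end{equation*}
Between the projectors, every term may be translated freely. Hence the
anticommutator equals $\sum_{j=1}^Nk_{j,j+1}\Pi_N$, with the two-site operator
\begin{equation*}
  k=qq'^\dagger+\tfrac12\bigl(q'^\dagger q\otimes1+1\otimes q'^\dagger q\bigr)
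    -(1\otimes q'^\dagger)(q\otimes1)-(q'^\dagger\otimes1)(1\otimes q).
\end{equation*}
The last two terms are exchanged under conjugation by the transposition $P$ of the
two sites, because $Pq=q$ and $Pq'=q'$.

\paragraph{The case $q'=\tilde q$.}
With $\sigma^+=\ket+\bra-$, we read off from \eqref{eqn:local} that
\begin{equation*}
  q\tilde q^\dagger=0,\qquad \tilde q^\dagger q=-2\zeta\sigma^+,\qquad
  (1\otimes\tilde q^\dagger)(q\otimes1)=-\zeta P\sigma_1^+ .
\end{equation*}
Thus $k=-\zeta(1-P)(\sigma_1^++\sigma_2^+)$. This vanishes, as the image of
$\sigma_1^++\sigma_2^+$ consists of symmetric states. We obtain \eqref{eqn:mixed}.

\paragraph{The case $q'=q$.}
Here we have
\begin{equation*}
  q^\dagger q=(1+\zeta^2)\ket-\bra-,\qquad
  (1\otimes q^\dagger)(q\otimes1)=\ket{+-}\bra{-+}+\zeta^2\ket{--}\bra{--},
\end{equation*}
and $qq^\dagger=(\ket{++}-\zeta\ket{--})(\bra{++}-\zeta\bra{--})$. In the basis
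$\ket{++},\ket{--},\ket{+-},\ket{-+}$ we find
\begin{equation*}
  k=\begin{pmatrix}1&-\zeta\\-\zeta&1\end{pmatrix}\oplus
    \begin{pmatrix}\frac{1+\zeta^2}2&-1\\-1&\frac{1+\zeta^2}2\end{pmatrix}
   =\frac12\sum_{\nu=x,y,z}J_\nu\,(1-\sigma^\nu\otimes\sigma^\nu).
\end{equation*}
This proves \eqref{eqn:anti} for $Q$, and spin reversal gives it for
$\widetilde Q$. The proof of theorem \ref{thm:susy} is complete.

\end{document}
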